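\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\id}{id}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}

\title[The Atiyah class in amplitude $+1$ via geodesics]{The Atiyah class in amplitude $+1$ via geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Seol states that the DG manifold defined by a section $s$ of a vector bundle has zero Atiyah class exactly when $s$ meets the zero section cleanly.
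We give a short, self-contained proof.
An invariant connection forces $s$ to satisfy a linear second-order equation along geodesics, and solving this equation makes $s$ linear in normal coordinates.
The converse follows from Hadamard's lemma and a partition of unity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of Seol's vanishing criterion for the Atiyah class of differential graded (DG) manifolds of amplitude $+1$.
Such a DG manifold is built from a vector bundle $E\to M$ and a section $s$: its functions form the Koszul complex of $s$.
It is written $(E[-1],\iota_s)$, and it serves as a model for the derived zero locus of $s$; see Behrend, Liao and Xu~\cite{BLX}.

The Atiyah class goes back to Atiyah's work on holomorphic connections~\cite{Atiyah}.
Its version for a DG manifold $(\cM,Q)$ is due to Shoikhet~\cite{Shoikhet}, Lyakhovich, Mosman and Sharapov~\cite{LMS}, and Mehta, Sti\'enon and Xu~\cite{MSX}.
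It is zero precisely when some affine connection on $\cM$ is invariant under $Q$.
In amplitude $+1$, Seol~\cite{Seol} found the geometric content of this condition, and he later showed that the class is invariant under weak equivalences in any positive amplitude~\cite{Seol2}.
The result that concerns us is the following.

\begin{introthm}[Seol; Theorem~\ref{thm:Main}]\label{thm:A}
For every section $s$ of a smooth vector bundle $E\to M$, the DG manifold $(E[-1],\iota_s)$ has zero Atiyah class if and only if $s$ meets the zero section cleanly.
\end{introthm}

The only earlier proof that we know is the one in~\cite{Seol}.
It shows that the relevant cohomology presheaf is a sheaf, classifies the torsion-free connections on $E[-1]$, and computes the coboundary operator on $(1,2)$-tensors.
To deduce cleanness, it puts $s$ in a partial normal form and eliminates unknowns from the coboundary equation.
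This places certain second derivatives of $s$ in explicit ideals, and leads to a differential system for $s$ and its first derivatives along rays in a coordinate subspace.

We need none of these steps, because we work with the invariant connection itself and follow its geodesics.
Invariance is a single linear equation for the second derivatives of $s$.
Along a geodesic, the Christoffel term of this equation is absorbed by the chain rule, and a linear ordinary differential equation for $s$ alone remains.
At a zero $p$ of $s$, its solution is
\begin{equation}\label{eq:Key}
s(\exp v)=J(v)\,Ds_p(v),\qquad J(0)=\id ,
\end{equation}
where $J$ is a smooth matrix-valued function.
Cleanness can be read off from this formula.
In the other direction, a clean section is locally linear or constant, and the trivial connections of the corresponding charts are glued by a partition of unity.
Beyond the definitions, we use only calculus, the basic theory of ordinary differential equations, and partitions of unity.

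Several ideas are borrowed.
The local linear form of a clean section, the use of $C^\infty(M)$-linearity of $Q$ for gluing, and the appeal to uniqueness for differential equations all occur in~\cite{Seol}.
Our Lemma~\ref{lem:Invariant} is a coordinate version of the cocycle formula \cite[Proposition~3.20]{Seol}, with torsion allowed.
The geodesic argument is modelled on two classical facts: an infinitesimal affine transformation restricts to a Jacobi field along every geodesic \cite[Chapter~VIII, \S1]{KN}, and the zeros of a Killing field form totally geodesic submanifolds~\cite{Kobayashi}.
Links between Atiyah classes and \emph{formal} exponential maps are developed in~\cite{Kapranov,LSX,SSX}; here we use an ordinary exponential map on the base.
What we add is formula~\eqref{eq:Key} and the resulting proof, which does not rely on any of the results just mentioned.

As an application, Section~\ref{sec:Derived} recovers Seol's criterion for the derived intersection of two submanifolds.

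\subsection*{Notations and conventions}
Manifolds are real, smooth, Hausdorff, second countable and without boundary.
Submanifolds are embedded, and their components may have different dimensions.
We put $n=\dim M$, and $m$ is the rank of $E$.
The degree of a homogeneous element $X$ is $|X|$, and brackets are graded commutators.
An index repeated above and below is summed.

\section{Background on the Atiyah class}\label{sec:Background}

We fix the definitions, following~\cite{MSX}.
The graded manifold $\cM=E[-1]$ has the algebra of functions $C^\infty(\cM)=\Gamma(\Lambda E^\vee)$, with $\Lambda^kE^\vee$ placed in degree $-k$.
Its \textbf{vector fields} are the graded derivations of this algebra.
Contraction with $s\in\Gamma(E)$ is a vector field $Q=\iota_s$ of degree $+1$ and square zero, and it annihilates $C^\infty(M)$.

An \textbf{affine connection} on $\cM$ is an $\RR$-bilinear operation $\nabla$ of degree $0$ on vector fields such that
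\[
\nabla_{fX}Y=f\nabla_XY,\qquad \nabla_X(fY)=X(f)Y+(-1)^{|f||X|}f\nabla_XY
\]
for $f\in C^\infty(\cM)$.
As usual, connections exist and restrict to open subsets of $M$, and they form an affine space over the $(1,2)$-tensors of degree $0$.
The \textbf{Atiyah cocycle} of $\nabla$ is the $(1,2)$-tensor of degree $+1$
\begin{equation}\label{eq:At}
\At^\nabla(X,Y)=[Q,\nabla_XY]-\nabla_{[Q,X]}Y-(-1)^{|X|}\nabla_X[Q,Y].
\end{equation}
Its cohomology class for the Lie derivative $\cL_Q$ is the \textbf{Atiyah class}.

If $F$ is a $(1,2)$-tensor of degree $0$, then $\cL_QF$ is given by the right side of~\eqref{eq:At} with $F$ in place of $\nabla$.
Hence $\At^{\nabla+F}=\At^\nabla+\cL_QF$, so the Atiyah cocycles of all connections make up exactly one cohomology class.
Thus \emph{the Atiyah class is zero if and only if $\At^\nabla=0$ for some $\nabla$}.
We call such a connection \textbf{invariant}.

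\section{Clean intersection and invariant connections}\label{sec:Main}

Our goal is the following statement, which is \cite[Theorem~3.2]{Seol}.

\begin{theorem}\label{thm:Main}
For every section $s$ of a smooth vector bundle $E\to M$, the DG manifold $(E[-1],\iota_s)$ has zero Atiyah class if and only if $s$ meets the zero section cleanly.
\end{theorem}

In this section we express both conditions in charts.
By a \textbf{chart} we mean coordinates $x^1,\dots,x^n$ on an open set $U\subset M$ together with a frame of $E$ over $U$.
In a chart, $s$ is a smooth map $U\to\RR^m$, and we write $\partial_i=\partial/\partial x^i$.

\subsection{Clean intersection}
Two submanifolds meet \textbf{cleanly} if their intersection is a submanifold whose tangent space at each point is the intersection of their tangent spaces.
Put $Z=s^{-1}(0)$.
At $p\in Z$, the tangent space of $E$ is $T_pM\oplus E_p$.
The zero section is tangent to the first summand, and $s$ is tangent to the graph of a linear map $Ds_p\colon T_pM\to E_p$, which in any chart is the Jacobian of $s$.
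So $s$ meets the zero section cleanly if and only if
\begin{equation}\label{eq:Clean}
Z\text{ is a submanifold of }M\text{ and }T_pZ=\ker Ds_p\text{ for all }p\in Z.
\end{equation}

\begin{proposition}[{cf.\ \cite[Proposition~3.5]{Seol}}]\label{prop:Linear}
Condition~\eqref{eq:Clean} holds if and only if every $p\in Z$ lies in a chart in which $s(x)=Lx$ for a constant matrix $L$.
\end{proposition}

\begin{proof}
In such a chart, $Z$ is given by $Lx=0$ and the Jacobian of $s$ is $L$.
This gives~\eqref{eq:Clean}.

Conversely, assume~\eqref{eq:Clean}.
Choose a chart on a cube centred at $p$ in which $Z=\{x^1=\dots=x^r=0\}$.
By the fundamental theorem of calculus (Hadamard's lemma),
\[
s=x^1e_1+\dots+x^re_r,\qquad
e_i(x)=\int_0^1(\partial_is)(tx^1,\dots,tx^r,x^{r+1},\dots,x^n)\,dt .
\]
The vectors $e_i(p)=Ds_p(\partial_i)$, $i\le r$, are independent, because $\ker Ds_p=T_pZ$ is spanned by $\partial_{r+1},\dots,\partial_n$.
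Extend $e_1,\dots,e_r$ to a frame near $p$.
In this frame $s$ is linear.
\end{proof}

\subsection{The equation of an invariant connection}
Fix a chart on $U$, and let $\xi^1,\dots,\xi^m$ be the dual frame, viewed as coordinates of degree $-1$.
The vector fields over $U$ have the basis $\partial_i$, of degree $0$, and $\partial/\partial\xi^a$, of degree $1$.
For a column $u$ of $m$ functions on $\cM$, write $\iota_u=u^a\,\partial/\partial\xi^a$.

No nonzero function has positive degree.
Therefore vector fields of degree at least $2$ vanish, those of degree $1$ have the form $\iota_u$, and those of degree $0$ have the form $f^k\partial_k+\iota_{C\xi}$.
Here the column $u$, the functions $f^k$ and the $m\times m$ matrix $C$ depend only on $x$.
Evaluation on the coordinates gives
\begin{equation}\label{eq:Bracket}
[Q,\,f^k\partial_k+\iota_{C\xi}]=\iota_{Cs-f^k\partial_ks}.
\end{equation}
By the same count of degrees, any affine connection satisfies
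\begin{equation}\label{eq:Coefficients}
\nabla_{\partial_i}\partial_j=\Gamma_{ij}^k\partial_k+\iota_{C_{ij}\xi},\qquad
\nabla_{\partial_i}\iota_u=\iota_{\partial_iu+A_iu},\qquad
\nabla_{\iota_u}\partial_j=\iota_{B_ju}
\end{equation}
for all smooth $u\colon U\to\RR^m$, with smooth functions $\Gamma_{ij}^k$ and smooth $m\times m$ matrices $A_i,B_j,C_{ij}$ on $U$.
All these coefficients are zero for the \textbf{trivial connection} of the chart, which makes the basis vector fields parallel.

\begin{lemma}\label{lem:Invariant}
The connection $\nabla$ is invariant over $U$ if and only if, for all $i$ and $j$,
\begin{equation}\label{eq:Invariant}
\partial_i\partial_js-\Gamma_{ij}^k\partial_ks+A_i\partial_js+B_j\partial_is+C_{ij}s=0 .
\end{equation}
\end{lemma}

\begin{proof}
On a pair of basis vector fields containing some $\partial/\partial\xi^a$, the value of the tensor $\At^\nabla$ has degree at least $2$, so it vanishes.
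For the remaining pairs, \eqref{eq:Bracket} gives $[Q,\partial_i]=-\iota_{\partial_is}$, and hence
\begin{align*}
\At^\nabla(\partial_i,\partial_j)
&=[Q,\nabla_{\partial_i}\partial_j]+\nabla_{\iota_{\partial_is}}\partial_j+\nabla_{\partial_i}\iota_{\partial_js}\\
&=\iota_{C_{ij}s-\Gamma_{ij}^k\partial_ks}+\iota_{B_j\partial_is}+\iota_{\partial_i\partial_js+A_i\partial_js}
\end{align*}
by \eqref{eq:Bracket} and~\eqref{eq:Coefficients}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Proof}

By Section~\ref{sec:Background}, we must show that~\eqref{eq:Clean} holds if and only if an invariant connection exists.

\subsection{From a clean intersection to an invariant connection}
Assume~\eqref{eq:Clean}.
Near a point of $Z$, the section $s$ is linear in some chart, by Proposition~\ref{prop:Linear}.
Near any other point, it is constant in a frame whose first member is $s$.
So $M$ is covered by charts $U_\lambda$ in which $\partial_i\partial_js=0$.
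By Lemma~\ref{lem:Invariant}, their trivial connections $\nabla^\lambda$ are invariant.

Let $(\rho_\lambda)$ be a partition of unity on $M$ subordinate to this cover.
Then $\nabla=\sum_\lambda\rho_\lambda\nabla^\lambda$ is an affine connection on $\cM$.
Since $Q(\rho_\lambda)=0$, formula~\eqref{eq:At} gives
\[
\At^\nabla=\sum_\lambda\rho_\lambda\At^{\nabla^\lambda}=0 .
\]

\subsection{From an invariant connection to a clean intersection}
Let $\nabla$ be invariant and let $p\in Z$.
Work in a chart centred at $p$, with the coefficients~\eqref{eq:Coefficients}.
For $v\in\RR^n$ near $0$, let $\gamma=\gamma_v\colon[0,1]\to U$ solve the geodesic equation
\[
\ddot\gamma^k+\Gamma_{ij}^k(\gamma)\dot\gamma^i\dot\gamma^j=0,\qquad \gamma(0)=p,\quad\dot\gamma(0)=v .
\]
The map $\exp v=\gamma_v(1)$ is smooth and satisfies $\exp(tv)=\gamma_v(t)$.
Its derivative at $0$ is therefore the identity, so $v$ is a system of coordinates near $p$.

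Put $u(t)=s(\gamma(t))$.
The chain rule and the geodesic equation give
\[
\dot u=\dot\gamma^i\partial_is,\qquad
\ddot u=\dot\gamma^i\dot\gamma^j\bigl(\partial_i\partial_js-\Gamma_{ij}^k\partial_ks\bigr).
\]
Contracting~\eqref{eq:Invariant} with $\dot\gamma^i\dot\gamma^j$, we obtain the linear equation
\begin{equation}\label{eq:Jacobi}
\ddot u+\dot\gamma^i(A_i+B_i)\,\dot u+\dot\gamma^i\dot\gamma^jC_{ij}\,u=0 ,
\end{equation}
whose coefficients are evaluated along $\gamma$.
The initial values are $u(0)=0$ and $\dot u(0)=Ds_p(v)$.

Let $J_v(t)$ be the $m\times m$ matrix solution of~\eqref{eq:Jacobi} with $J_v(0)=0$ and $\dot J_v(0)=\id$.
By uniqueness of solutions, $u(t)=J_v(t)\,Ds_p(v)$.
At $t=1$, with $J(v)=J_v(1)$, this reads
\[
s(\exp v)=J(v)\,Ds_p(v).
\]
The matrix $J(v)$ is smooth in $v$, because the coefficients of~\eqref{eq:Jacobi} are smooth in $(t,v)$.
For $v=0$ the geodesic is constant and~\eqref{eq:Jacobi} is $\ddot u=0$, so $J(0)=\id$.
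The columns of $J(v)$ thus form a frame of $E$ near $p$.
In this frame and the coordinates $v$, the section $s$ is the linear map $Ds_p$.
Since $p\in Z$ was arbitrary, Proposition~\ref{prop:Linear} gives~\eqref{eq:Clean}.
This proves Theorem~\ref{thm:Main}.\qed

\section{The case of two submanifolds}\label{sec:Derived}

Let $N_1$ and $N_2$ be submanifolds of a manifold $W$, and choose an affine connection on $W$.
On an open neighbourhood $O$ of the diagonal in $W\times W$, the exponential map has a smooth inverse $(x,y)\mapsto\log_xy\in T_xW$, which vanishes exactly on the diagonal.
Set
\[
M=(N_1\times N_2)\cap O,\qquad E_{(x,y)}=T_xW,\qquad s(x,y)=\log_xy .
\]
Then $(E[-1],\iota_s)$ is the model of the derived intersection of $N_1$ and $N_2$ from~\cite{BLX}, with geodesics taken short enough to be determined by their endpoints.

\begin{corollary}[{\cite[Theorem~5.2]{Seol}}]
This DG manifold has zero Atiyah class if and only if $N_1$ and $N_2$ meet cleanly.
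\end{corollary}

\begin{proof}
The diagonal embedding of $W$ identifies $N_1\cap N_2$ with $Z=s^{-1}(0)$.
Since $\log_xx=0$ and the derivative of $\log_p$ at $p$ is the identity, we have $Ds_{(p,p)}(w_1,w_2)=w_2-w_1$.
The diagonal therefore also identifies $T_pN_1\cap T_pN_2$ with $\ker Ds_{(p,p)}$.
So~\eqref{eq:Clean} says exactly that $N_1$ and $N_2$ meet cleanly, and Theorem~\ref{thm:Main} applies.
\end{proof}

\end{document}
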